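\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{Exponentially many steady states for a triangular cross-diffusion system: sharp growth rate and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the positive steady states of the triangular Shigesada--Kawasaki--Teramoto system on an interval, as the linear diffusion rate $d$ tends to $0$. For the coefficients with which Breden and Castelli obtained 13 steady states at $d=0.005$, we prove that there are at least $2^{(1-o(1))/(\sqrt d\,\log(1/d))}$ of them. The exponent, including its constant, is exact when patterns are compared at any spatial resolution between the width of a spike and the distance between spikes. Its order is exact when they are compared at a fixed precision in the uniform norm. These results hold under one explicit inequality on the reaction coefficients, which is also necessary in the weak competition regime. We finally show that all the steady states we construct are linearly unstable. The proofs do not use a computer.
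\end{abstract}

\begin{center}
{\bf \small Key words} {\small Cross-diffusion $\cdot$ Steady states $\cdot$ Spikes $\cdot$ Spatial chaos $\cdot$ Shooting method $\cdot$ Spectral analysis}

\medskip
{\bf \small 2020 AMS Subject Classification} {\small 35K59 $\cdot$ 35B25 $\cdot$ 35B36 $\cdot$ 34C28 $\cdot$ 35Q92}
\end{center}

\section{Introduction}

A basic question about a model of pattern formation is how many equilibria it has. Numerical continuation answers it convincingly while the bifurcation diagram is small, but branches accumulate as the diffusion decreases, and it becomes hard to guess the law that governs their number. This paper determines such a law for a classical model of competing species.

With linear diffusion alone, two competitors cannot form a stable non constant equilibrium in a convex habitat~\cite{KW85}. To describe segregation, Shigesada, Kawasaki and Teramoto~\cite{SKT} let the motility of each species depend on the density of the other. In the triangular case only the first species does so, and on an interval the model reads
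\begin{equation}\label{eq:skt}
\left\{
\begin{aligned}
&\partial_t u=\partial_x^2\big((d+d_{12}v)u\big)+(r_1-a_1u-b_1v)u, &&x\in(0,1),\\
&\partial_t v=d\,\partial_x^2v+(r_2-b_2u-a_2v)v, &&x\in(0,1),\\
&\partial_xu=\partial_xv=0, &&x\in\{0,1\}.
\end{aligned}
\right.
\end{equation}
All coefficients are positive, and $d$ is the bifurcation parameter. A much studied choice, going back to the computations of~\cite{IMN}, is
\begin{equation}\label{eq:values}
r_1=5,\quad r_2=2,\quad a_1=a_2=3,\quad b_1=b_2=1,\quad d_{12}=3.
\end{equation}

Non constant steady states have been obtained by degree theory~\cite{LN} and by singular perturbations~\cite{MNTT}. Lou, Ni and Yotsutani~\cite{LNY} analysed the shadow system that arises for large cross-diffusion. Wu and Xu~\cite{WX} constructed spiky steady states of the full system when the second species diffuses slowly and both diffusion coefficients of the first are large. They assume the inequality
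\begin{equation}\label{eq:H}
4\,\frac{r_1}{r_2}>\frac{a_1}{b_2}+3\,\frac{b_1}{a_2},\tag{H}
\end{equation}
which also appears in~\cite{LNY}. The stability of equally spaced spikes was studied by Kolokolnikov and Wei~\cite{KoW}. We refer to~\cite{KuW} for a recent account of this line of work.

For the values~\eqref{eq:values}, Breden and Castelli~\cite{BC} gave a computer-assisted proof that at least 13 steady states coexist at $d=0.005$, and that at least 11 of them are unstable. This approach has since reached non triangular systems~\cite{Br}, continuous branches~\cite{BH} and symmetry-breaking bifurcations~\cite{BSW}. These results concern bounded parts of the bifurcation diagram, away from $d=0$. We know of no earlier result showing that the number of steady states of~\eqref{eq:skt} grows faster than a power of $1/d$.

\medskip

Our aim is to find this growth rate. Let $\NN(d)\in\mathbb N\cup\{\infty\}$ be the number of positive steady states of~\eqref{eq:skt}, and set
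\[
\rho(d)=\frac{\sqrt{r_2/2}}{\sqrt d\,\log(1/d)},
\]
where $\log$ is the natural logarithm. We begin with existence.

\begin{theorem}\label{th:lower}
Assume~\eqref{eq:H}. Then $\NN(d)\ge 2^{(1-o(1))\rho(d)}$ as $d\to0$. In particular, for the values~\eqref{eq:values},
\[
\NN(d)\ge 2^{\frac{1-o(1)}{\sqrt d\,\log(1/d)}}.
\]
\end{theorem}

These steady states are irregular trains of about $\rho(d)$ spikes, of width of order $\sqrt d$ and spacing of order $\sqrt d\log(1/d)$. To say in what sense there are no more, we specify when two patterns are to be told apart.

\begin{definition}
Let $\delta>0$ and $R\ge0$. Two steady states $(u,v)$ and $(\tilde u,\tilde v)$ are \emph{$(\delta,R)$-close} if for each $x\in[0,1]$ there is $x'\in[0,1]$ with $|x-x'|\le R\sqrt d$ and $|v(x)-\tilde v(x')|\le\delta$, and if the same holds with $v$ and $\tilde v$ exchanged. We denote by $\NN(d;\delta,R)$ the largest number of positive steady states no two of which are $(\delta,R)$-close.
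\end{definition}

Thus $\NN(d;\delta,R)\le\NN(d;\delta,0)\le\NN(d)$, and $R=0$ corresponds to the uniform norm.

\begin{theorem}\label{th:sharp}
Fix $0<\delta<3r_2/(4a_2)$, and let $R=R(d)$ satisfy $R\to\infty$ and $R=o(\log(1/d))$ as $d\to0$.
\begin{itemize}
\item[i)] If~\eqref{eq:H} holds, then $\NN(d;\delta,R)=2^{(1+o(1))\rho(d)}$.
\item[ii)] If~\eqref{eq:H} holds, then $2^{(1-o(1))\rho(d)}\le\NN(d;\delta,0)\le2^{C\rho(d)}$ for small $d$, with $C$ independent of $d$.
\item[iii)] If~\eqref{eq:H} fails and $a_1a_2>b_1b_2$, then $\NN(d;\delta,R)\le2^{o(\rho(d))}$.
\end{itemize}
\end{theorem}

The upper bounds take into account all positive steady states, spiky or not. The weak competition condition $b_1/a_2<r_1/r_2<a_1/b_2$ implies $a_1a_2>b_1b_2$. In that whole regime, $\log_2\NN(d;\delta,R)/\rho(d)$ therefore tends to $1$ or to $0$, according to whether~\eqref{eq:H} holds or not.

Our last result concerns the spectrum.

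\begin{theorem}\label{th:unstable}
Assume~\eqref{eq:H} and let $d$ be small. The linearization of~\eqref{eq:skt} at each of the $2^{(1-o(1))\rho(d)}$ steady states constructed for Theorem~\ref{th:lower} has an eigenvalue with real part larger than $r_2/8$.
\end{theorem}

Some questions remain open. We do not make ``$d$ small'' explicit, so the count of~\cite{BC} at the particular value $d=0.005$ is not changed. We have no upper bound on $\NN(d)$ itself, which would require control of nearly identical solutions. We do not identify the best constant in Theorem~\ref{th:sharp}~ii), and we do not count the stable steady states.

Several ideas we use have been developed elsewhere. Irregular sequences of spikes were found in the Gierer--Meinhardt model in~\cite{DKP,WW02}, and a balance between the overlap of neighbouring spikes and a slowly varying field underlies the spike clusters of~\cite{WW17}. Our coding is a form of the anti-integrable limit of Aubry and Abramovici~\cite{AA}, and we realize it by the method of stretching along paths of Papini and Zanolin~\cite{PZ}. Counting solutions at a given resolution is in the spirit of Kolmogorov's entropy, see~\cite{CE}.

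\medskip

Section~\ref{sec:overview} describes the method, and Section~\ref{sec:spikes} contains the estimates shared by the lower and upper bounds. Sections~\ref{sec:frame_ex} and~\ref{sec:res_ex} prove the existence of the steady states. Sections~\ref{sec:frame_up} and~\ref{sec:res_up} prove the upper bounds, and Section~\ref{sec:instab} deals with instability.

\section{Overview of the method}\label{sec:overview}

The following description is only a guide to the proofs. On the scale $\sqrt d$, the function $v$ solves a planar Hamiltonian equation with a slowly varying parameter, and a spike is a passage near a homoclinic orbit. To the gap between the $j$-th spike and the next we attach a number $y_j$, a rescaled distance in energy to the homoclinic orbit. When the spacing is close to a critical value, these numbers satisfy approximately
\begin{equation}\label{eq:model}
y_{j+1}-2y_j+y_{j-1}=-L-\sqrt2\,\log y_j,
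\end{equation}
where $L$ measures the excess of the mean spacing over the critical one. For large $L$, the sequence follows concave arcs, and it bounces each time it comes very close to $0$. The indices of the bounces can be chosen almost freely, which gives one binary choice per spike. Conversely, the bounces nearly determine the sequence, and every other regime offers far fewer choices.

The existence proof has two shooting parameters. One realizes the prescribed bounces, and the other adjusts the length of the interval. They are combined through the following classical fact.

\begin{lemma}\label{lem:top}
Let $\Pi$ be a closed rectangle, and let $\Sigma\subset\Pi$ be a compact set that meets every path in $\Pi$ from the bottom side to the top side. Let $F:\Sigma\to\R$ be continuous, positive at the points of $\Sigma$ on the left side, and negative at those on the right side. Then $F$ has a zero.
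\end{lemma}

\begin{proof}
Let $F_1=-\dist(\cdot,\Sigma)$ on the components of $\Pi\setminus\Sigma$ that meet the bottom side, and $F_1=\dist(\cdot,\Sigma)$ elsewhere. Then $F_1$ is continuous, its zero set is $\Sigma$, and it is non positive on the bottom side and non negative on the top side. By Tietze's theorem, $F$ extends first to the vertical sides and then to $\Pi$, as a continuous function $F_2$ that is non negative on the left side and non positive on the right side. By the Poincar\'e--Miranda theorem, $F_1$ and $F_2$ have a common zero.
\end{proof}

\section{Rescaled system, spikes and energy estimates}\label{sec:spikes}

\subsection{The rescaled system}

Set
\[
\alpha=\frac{r_1}{r_2},\quad\beta=\frac{a_1}{b_2},\quad\gamma=\frac{b_1}{a_2},\quad
\eps^2=\frac{a_2d}{r_2d_{12}},\quad\Lambda=\log\frac1\eps,\quad T=\sqrt{\frac{r_2}{d}},\quad\kappa_0=\frac1{\sqrt2}.
\]
Then~\eqref{eq:H} reads $4\alpha>\beta+3\gamma$, the product $\eps T$ is constant, and $\rho(d)\sim\kappa_0T/(2\Lambda)$. From now on $t=Tx$ denotes the rescaled space variable, which we treat as a time, and dots are derivatives in $t$. With $U=b_2u/r_2$, $V=a_2v/r_2$ and $W=(V+\eps^2)U$, the steady states are the solutions of
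\begin{equation}\label{eq:sys}
\ddot V=W-V+V^2-\eps^2U,\qquad \ddot W=\eps^2f,\qquad f=U(\beta U+\gamma V-\alpha),\qquad U=\frac W{V+\eps^2},
\end{equation}
with $\dot V=\dot W=0$ at $t=0$ and $t=T$.

Throughout, $\eps$ is small. The letters $C,c,\theta$ denote positive constants that may change from line to line. These constants, and all the terms $O(\cdot)$ and $o(\cdot)$, are uniform with respect to the solution and to the position along it. We write $\tO(X)$ for a quantity bounded by $\Lambda^KX$ for some constant $K$.

\subsection{The frozen equation}

For $0\le\omega<1/4$, consider
\begin{equation}\label{eq:frozen}
\ddot V=\omega-V+V^2.
\end{equation}
With $\kappa=(1-4\omega)^{1/4}$, its equilibria are the centre $V_-=(1-\kappa^2)/2$ and the saddle $V_+=(1+\kappa^2)/2$. The difference $\zeta=V_+-V$ satisfies $\ddot\zeta=\kappa^2\zeta-\zeta^2$, so the homoclinic orbit is $V_+-h$, where
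\[
h(t)=\frac{3\kappa^2}2\sech^2\frac{\kappa t}2,\qquad\int_\R h=6\kappa .
\]
Its minimum is $m=1/2-\kappa^2$, which is positive exactly when $\omega>3/16$. At $\omega=3/16$ we have $\kappa=\kappa_0$ and $V_+=3/4$.

Let $f_\omega(V)=\frac\omega V\big(\beta\frac\omega V+\gamma V-\alpha\big)$. For $3/16<\omega<1/4$, define
\begin{equation}\label{eq:bM}
b(\omega)=-f_\omega(V_+)=V_-\big(\alpha-\beta+(\beta-\gamma)V_+\big),\qquad
M(\omega)=\int_\R\big(f_\omega(V_+-h)+b\big)\,dt,
\end{equation}
and $G=M/b$ when $b>0$. The function $b$ extends continuously to $3/16$, and~\eqref{eq:H} means that $b(3/16)>0$.

\begin{lemma}\label{lem:M}
As $\omega\downarrow3/16$, $M$ is comparable to $m^{-3/2}$. For $\omega$ bounded away from $1/4$, we have $|M|+|M'|\le Cm^{-4}$. If $b\le\omega(\beta-\gamma)$, then $M\ge6\kappa\big(\omega(\beta-\gamma)-b\big)$.
\end{lemma}

\begin{proof}
Write $V=V_+-h$. Since $V_+V_-=\omega$, a direct computation gives
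\[
M=\int_\R\frac hV\Big(\beta\omega\frac{V_-}V-\gamma\omega-b\Big)dt.
\]
Near $t=0$, $V$ is comparable to $m+t^2$. Hence $\int h/V^2$ is comparable to $m^{-3/2}$ and $\int h/V=O(m^{-1/2})$, which gives the first claim. The second follows by differentiating under the integral. Finally, $\ddot V=h(V_--V)$ and $\int\ddot V/V^2=2\int\dot V^2/V^3\ge0$. Therefore $\int hV_-/V^2\ge\int h/V\ge6\kappa$, and the third claim follows.
\end{proof}

\subsection{Energy and cells}

In the rest of this section we consider a solution of~\eqref{eq:sys} on an interval of length $O(\Lambda^3)$, with $0<V\le1$, $|\dot W|\le C\eps$, and $W$ in a fixed compact subset of $[0,1/4)$. We fix $\sigma>0$ with $\sigma\le\kappa^2/4$ on that subset. Define
\[
z=V_+(W)-V,\qquad
E=\frac{\kappa(W)^2z^2}2-\frac{z^3}3-\frac{\dot V^2}2-\eps^2W\log\frac{V+\eps^2}{V_+(W)+\eps^2}.
\]
The first two terms of $E$ equal $\int_V^{V_+(W)}(s-s^2-W)\,ds$. On differentiating, the terms containing $\dot V$ cancel, and
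\begin{equation}\label{eq:Edot}
\dot E=-\dot W\big(z+O(\eps^2\Lambda)\big).
\end{equation}
Where $z\le\sigma$, we have $V\ge1/4$ and $\ddot W=O(\eps^2)$. Hence
\begin{equation}\label{eq:z}
\ddot z=\big(\kappa(W)^2-z\big)z+O(\eps^2)\qquad\text{where }z\le\sigma .
\end{equation}
Moreover,
\begin{equation}\label{eq:Ez}
cz^2-C\eps^4\le E\le Cz^2+C\eps^4\qquad\text{where }\dot V=0\text{ and }|z|\le\sigma .
\end{equation}

\begin{definition}
A compact interval $I$ is a \emph{cell} with \emph{centre} $t_*\in I$ if $\dot V(t_*)=0$ and $|z-h(\cdot-t_*)|\le\sigma/2$ on $I$, where $h$ is taken at $\omega=W(t_*)$.
\end{definition}

The first estimate relates the energy to the length of a cell.

\begin{lemma}\label{lem:gap}
Let $s$ be an endpoint of a cell with centre $t_*$, such that $\dot V(s)=0$ and $|z(s)|\le\sigma$. Let $X=e^{-2\kappa|s-t_*|}$ and $r=\eps^2+|\dot W(s)|$. Then
\[
cX-Cr^2\le E(s)\le CX+Cr^2.
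\]
Here $\kappa$ may be taken at any $\omega=W(t_*)+\tO(\eps)$.
\end{lemma}

\begin{proof}
By symmetry assume $s<t_*$. Let $s'\ge s$ be the first time at which $z=\sigma$. Then $h(s'-t_*)\ge\sigma/2$, so $t_*-s'=O(1)$. On $[s,s']$ we have $|z|\le\sigma$ and $q:=\kappa(W)^2-z\ge\kappa^2/2$.

Let $\ddot\Psi=q\Psi$ with $\Psi(s)=1$ and $\dot\Psi(s)=0$. We have $\dot z(s)=O(r)$. By~\eqref{eq:z} and the maximum principle, with the barrier $Cr(1+e^{-\kappa(t-s)/\sqrt2})$,
\[
z(t)=\sigma\,\Psi(t)/\Psi(s')+O(r)\qquad\text{on }[s,s'].
\]
The function $\pi_\Psi=\dot\Psi/\Psi$ solves $\dot\pi_\Psi=q-\pi_\Psi^2$. Comparison with $q=\kappa^2/2$ gives $\pi_\Psi\ge0$ and $\Psi(t)/\Psi(s')\le2e^{-\kappa(s'-t)/\sqrt2}$. Hence $\int_s^{s'}|z|\le C$, and so $\int_s^{s'}|q-\kappa^2|\le C$. Since
\[
\frac d{dt}|\pi_\Psi-\kappa|\le-\kappa|\pi_\Psi-\kappa|+|q-\kappa^2|,
\]
we obtain $\int_s^{s'}|\pi_\Psi-\kappa|\le C$, that is, $\log\Psi(s')=\kappa(s'-s)+O(1)$. Thus $z(s)$ is, up to $O(r)$, a quantity comparable to $X^{1/2}$. We conclude with~\eqref{eq:Ez}.
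\end{proof}

The second estimate gives the changes of $\dot W$ and $E$ across a cell.

\begin{lemma}\label{lem:cell}
Fix $K$. Let $[s,s']$ be a cell with centre $t_*$, on which $|\dot W|+|E|\le\eps^2\Lambda^K$ and $V\ge\Lambda^{-K}$. Assume that $|z|\le\eps^{1/2}$ at both endpoints. Then $m(W(t_*))=V(t_*)+\tO(\eps^2)$, $z=h(\cdot-t_*)+O(\eps^\theta)$ on the cell, and
\begin{align}
\dot W(t_*)-\dot W(s)&=\eps^2\big(M/2-b\,(t_*-s)+O(\eps^\theta)\big),\label{eq:c1}\\
\dot W(s')-\dot W(t_*)&=\eps^2\big(M/2-b\,(s'-t_*)+O(\eps^\theta)\big),\label{eq:c2}\\
E(s')-E(s)&=-6\kappa\,\dot W(t_*)+O(\eps^{2+\theta}).\label{eq:c3}
\end{align}
Here $\kappa,b,M$ may be taken at any $\omega=W(t_*)+\tO(\eps)$.
\end{lemma}

\begin{proof}
Let $t_*=0$, and first take $\omega=W(0)$. On the cell, $W=\omega+\tO(\eps^2)$. At $t=0$ we have $\kappa^2z^2/2-z^3/3=\tO(\eps^2)$, with $z$ within $\sigma/2$ of the simple root $3\kappa^2/2$. Hence $z(0)=h(0)+\tO(\eps^2)$, which is the claim on $m$. In particular $m\ge\Lambda^{-K}/2$.

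The function $\zeta=V_+(\omega)-V=z+\tO(\eps^2)$ solves $\ddot\zeta=\kappa^2\zeta-\zeta^2+\tO(\eps^2)$, and $\dot\zeta(0)=0$. By Gronwall's lemma, there is a fixed $c_1\in(0,1/4)$ such that $|z-h|\le\eps$ at the points of the cell with $|t|\le c_1\Lambda$. There $h\ge c\eps^{1/4}$, so the cell contains $[-c_1\Lambda,c_1\Lambda]$. On the two remaining intervals $|z|\le\sigma$, and~\eqref{eq:z} with the maximum principle gives $|z|\le C\eps^{\kappa c_1}$. Thus $z=h+O(\eps^\theta)$ on the cell.

For $V\ge\Lambda^{-K}/2$, the derivatives of $f$ with respect to $V$, $W$ and $\eps^2$ are $\tO(1)$. After decreasing $\theta$, we get
\[
\dot W(t)=\dot W(0)+\eps^2F(t)+O(\eps^{2+\theta}),\qquad F(t)=\int_0^tf_\omega(V_+-h).
\]
The function $F$ is odd and $\tO(1)$ on the cell, and $F(t)=M/2-bt+O(\eps^\theta)$ for $t\ge c_1\Lambda$. This proves~\eqref{eq:c1} and~\eqref{eq:c2}. Now insert this expression in~\eqref{eq:Edot} and integrate. The integral of $Fh$ over $[-c_1\Lambda,c_1\Lambda]$ vanishes, and the remaining terms give~\eqref{eq:c3}. Finally, by Lemma~\ref{lem:M}, a change of $\omega$ by $\tO(\eps)$ changes $\kappa,b,M$ by $\tO(\eps)$.
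\end{proof}

Suppose that Lemma~\ref{lem:cell} applies to two adjacent cells $[s_{j-1},s_j]$ and $[s_j,s_{j+1}]$, with centres $t_j$ and $t_{j+1}$. With $g_j=t_{j+1}-t_j$, we obtain
\begin{equation}\label{eq:rec}
E(s_{j+1})-2E(s_j)+E(s_{j-1})=6\kappa\eps^2\big(b\,g_j-M+O(\eps^\theta)\big).
\end{equation}

\section{Framework for the existence of steady states}\label{sec:frame_ex}

In this section and the next we assume~\eqref{eq:H}, and we fix $\omega_1\in(3/16,1/4)$ with $b>0$ on $[3/16,\omega_1]$.

\subsection{Existence of steady states: the return map}

We call a state at time $s$ \emph{admissible} if
\[
\dot V=0,\quad 0<z\le\sigma,\quad\eps^3/\Lambda\le E\le\eps^2\Lambda^2,\quad|\dot W|\le\eps^2\Lambda^2,\quad W\le\omega_1,\quad m(W)\ge1/\Lambda.
\]

\begin{lemma}\label{lem:return}
The solution of~\eqref{eq:sys} starting from an admissible state at time $s$ exists and is positive up to a time $s^+\le s+C\Lambda$, which depends continuously on the state. The interval $[s,s^+]$ is a cell to which Lemma~\ref{lem:cell} applies, and $|\dot W|\le C\eps^2\Lambda^6$ on it. If $E(s^+)\ge\eps^3/\Lambda$, then $\dot V(s^+)=0$ and $0<z(s^+)\le\sigma$.
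\end{lemma}

\begin{proof}
Let $\omega=W(s)$ and $\zeta=V_+(\omega)-V$. As long as $t\le s+\Lambda^2$ and $\Lambda^{-2}<V<1$, we have $|\ddot W|\le C\eps^2\Lambda^4$. Hence $|\dot W|\le C\eps^2\Lambda^6$, $W=\omega+\tO(\eps^2)$, $E=\tO(\eps^2)$, and
\begin{equation}\label{eq:zeta}
\ddot\zeta=\kappa^2\zeta-\zeta^2+\tO(\eps^2),\qquad\dot\zeta^2=\kappa^2\zeta^2-\tfrac23\zeta^3+\tO(\eps^2).
\end{equation}
In particular, $\ddot\zeta\ge\kappa^2\zeta/2$ whenever $\eps^{7/4}\le\zeta\le\sigma/4$.

At time $s$ we have $\dot\zeta=0$, and $\eps^{7/4}<\zeta\le\eps^{1/2}$ by~\eqref{eq:Ez}. So $\zeta$ increases, and reaches $\sigma/4$ in time $O(\Lambda)$. By~\eqref{eq:zeta}, $(\zeta,\dot\zeta)$ is then within $\tO(\eps^2)$ of the homoclinic orbit, and it stays so for any bounded time. Thus $V$ passes through a non degenerate minimum $V(t_*)=m+\tO(\eps^2)>\Lambda^{-2}$, and $\zeta$ returns to $\sigma/4$ with $\dot\zeta<0$.

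Let $s^+$ be the first later time at which $\dot\zeta=0$ or $\zeta=\eps^{7/4}$. Integrating $\ddot\zeta\ge\kappa^2\zeta/2$ backwards shows that this takes a further time $O(\Lambda)$. The restrictions made at the beginning therefore hold on $[s,s^+]$. This interval is a cell with centre $t_*$, because outside the homoclinic passage both $z$ and $h(\cdot-t_*)$ lie in $[0,\sigma/4+o(1)]$. By~\eqref{eq:zeta}, $0<z(s^+)\le\eps^{1/2}$.

If $\dot\zeta(s^+)=0$, then $\dot\zeta$ changes sign transversally at $s^+$. Otherwise $\zeta-\eps^{7/4}$ does. This gives the continuity of $s^+$. Finally, $\zeta(s^+)=\eps^{7/4}$ implies $E(s^+)\le C\eps^{7/2}<\eps^3/\Lambda$.
\end{proof}

\subsection{Existence of steady states: the shooting parameters}

Let $R=R(d)\ge0$ be any function with $R=o(\Lambda)$, and set
\[
L=\sqrt{\Lambda(R+1)},\qquad\nu=\big\lfloor(\Lambda/L)^{1/3}\big\rfloor,\qquad\Gamma=\frac{2\Lambda}{\kappa_0},\qquad N=\Big\lfloor\frac T{\Gamma+2L}\Big\rfloor .
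\]
Then
\begin{equation}\label{eq:scales}
L\ge\Lambda^{1/2},\qquad R+1=o(L),\qquad\nu\to\infty,\qquad\nu^2L=o(\Lambda),\qquad N\sim\rho(d).
\end{equation}
By Lemma~\ref{lem:M}, $G(\omega)\to\infty$ as $\omega\downarrow3/16$. Hence there is an interval $[\omega_-,\omega_+]\subset(3/16,\omega_1)$ on which
\[
\Gamma+L\le G\le\Gamma+3L,\qquad\text{with}\quad G(\omega_-)=\Gamma+3L,\quad G(\omega_+)=\Gamma+L.
\]
On this interval $M$ is comparable to $\Lambda$. So $m$ is comparable to $\Lambda^{-2/3}$, and $\kappa=\kappa_0+O(\Lambda^{-2/3})$.

For $(\omega,y_0)\in\Pi:=[\omega_-,\omega_+]\times[\eps,1]$, we solve~\eqref{eq:sys} with the data
\[
W(0)=\omega,\qquad\dot W(0)=\dot V(0)=0,\qquad0<z(0)\le\sigma,\qquad E(0)=6\kappa b\eps^2y_0.
\]
These conditions determine $V(0)$ continuously, since for $\dot V=0$ the energy is an increasing function of $z\in[0,\sigma]$ that vanishes at $0$. Here and below, $\kappa,b,G$ are taken at $\omega$. Put $s_0=0$, and $s_{j+1}=s_j^+$ when the state at $s_j$ is admissible. Let $t_j$ be the centre of $[s_{j-1},s_j]$, and set
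\[
y_j=\frac{E(s_j)}{6\kappa b\eps^2},\qquad P_j=-\frac{\dot W(s_j)}{b\eps^2},\qquad\varphi(y)=\Gamma-G-\frac{\log y}{\kappa_0}.
\]

\subsection{Existence of steady states: the recurrence}

\begin{lemma}\label{lem:rec}
Let $0\le j\le N$, and suppose that $y_0,\dots,y_j$ are defined and lie in $[\eps,\Lambda]$. Then the state at $s_j$ is admissible, so that $s_{j+1},y_{j+1},P_{j+1}$ are defined and continuous on this set of parameters. Moreover $y_1=y_0+\varphi(y_0)/2+o(L)$ and, if $j\ge1$,
\begin{align}
P_j&=y_j-y_{j-1}+\varphi(y_j)/2+o(L),\label{eq:P}\\
y_{j+1}&=2y_j-y_{j-1}+\varphi(y_j)+o(L).\label{eq:y}
\end{align}
\end{lemma}

\begin{proof}
The state at $s_0$ is admissible, and we argue by induction. By Lemma~\ref{lem:return}, on the cells already constructed we have $|W-\omega|\le C\eps^2\Lambda^6\cdot\Lambda N=\tO(\eps)$. The conditions on $W(s_j)$ therefore hold, and Lemmas~\ref{lem:gap} and~\ref{lem:cell} can be used with the initial value $\omega$. The conditions on $E$, $\dot V$ and $z$ follow from $y_j\in[\eps,\Lambda]$ and Lemma~\ref{lem:return}.

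Equations~\eqref{eq:c1}--\eqref{eq:c3} give, for each cell already constructed,
\begin{equation}\label{eq:steps}
\begin{aligned}
y_i-y_{i-1}&=P_{i-1}+(t_i-s_{i-1})-G/2+o(1),\\
P_i&=y_i-y_{i-1}+(s_i-t_i)-G/2+o(1).
\end{aligned}
\end{equation}
At $s_j$ we have $E\ge c\eps^3$, while $r^2=\tO(\eps^4)$ in Lemma~\ref{lem:gap}. Hence the distance from $s_j$ to either adjacent centre is
\begin{equation}\label{eq:half}
\frac{2\Lambda-\log y_j}{2\kappa}+O(1)=\frac{G+\varphi(y_j)}2+O(\Lambda^{1/3}).
\end{equation}
With the second line of~\eqref{eq:steps}, this gives~\eqref{eq:P}. In particular $|P_j|\le C\Lambda$, which is the last condition for admissibility. The first line of~\eqref{eq:steps} with $i=j+1$ now gives $y_{j+1}=y_j+P_j+\varphi(y_j)/2+o(L)$. The remaining formulas follow from~\eqref{eq:P} and $P_0=0$. Each step starts from the same admissibility conditions, so the constants do not depend on $j$.
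\end{proof}

\section{Results about the existence of steady states}\label{sec:res_ex}

Let $\mathcal W$ be the set of words $w=(w_0,\dots,w_N)\in\{0,1\}^{N+1}$ such that $w_N=0$, and $w_j=0$ whenever $\nu$ divides $j$. By~\eqref{eq:scales}, $\mathcal W$ has $2^{(1+o(1))\rho(d)}$ elements.

\begin{proposition}\label{prop:word}
For each $w\in\mathcal W$ there is a positive steady state for which $[0,T]$ is a union of $N$ consecutive cells $[s_{j-1},s_j]$ with centres $t_j$, and the following holds. We have $1/\Lambda\le V\le1$, the distances $t_j-s_{j-1}$ and $s_j-t_j$ are at least $c\Lambda$, and
\begin{equation}\label{eq:profile}
V(t)=\frac34-\frac34\sech^2\frac{t-t_j}{2\sqrt2}+o(1)\qquad\text{on }[s_{j-1},s_j].
\end{equation}
For $1\le j<N$, the gaps $g_j=t_{j+1}-t_j$ satisfy
\begin{equation}\label{eq:code}
g_j=\Gamma+o(L)\quad\text{if }w_j=1,\qquad\qquad g_j\ge\Gamma+L-3\quad\text{if }w_j=0.
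\end{equation}
\end{proposition}

\begin{proof}
Let $Y_k=1+2Lk(2\nu-k)$ for $0\le k\le\nu$. This sequence increases from $1$ to $Y_\nu=o(\Lambda)$, and $Y_{k+1}=2Y_k-Y_{k-1}-4L$. For $j\ge1$, let $k_j\in[1,\nu]$ be the distance from $j$ to the last index $i<j$ with $w_i=0$. Define
\[
I_j=[\eps,1]\quad\text{if }w_j=0,\qquad\qquad I_j=[L/4,Y_{k_j}]\quad\text{if }w_j=1.
\]
For $j\ge1$ we have $I_j\subset(0,Y_{k_j}]$ and $I_{j-1}\subset(0,Y_{k_j-1}]$. Let $\Sigma\subset\Pi$ be the set of parameters for which $y_j\in I_j$ for all $j\le N$, and $P_N=0$. By Lemma~\ref{lem:rec} and induction, $\Sigma$ is compact and $s_N$ is continuous on it.

\smallskip
\emph{The set $\Sigma$ meets every path from $\{y_0=\eps\}$ to $\{y_0=1\}$.} We use
\[
\varphi(\eps)\ge\Lambda,\qquad-3L-o(L)\le\varphi(y)\le-L\quad\text{for }1\le y\le\Lambda.
\]
Let $j<N$. Suppose that on some subpath $y_i\in I_i$ for all $i\le j$, and that $y_j$ equals the two endpoints of $I_j$ at the two ends of the subpath. This holds for $j=0$. Lemma~\ref{lem:rec} gives the following values at the ends.
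\begin{itemize}
\item If $y_j=1$ or $y_j=L/4$, then $y_{j+1}\le-L/2+o(L)<0$.
\item If $y_j=\eps$, then $y_{j+1}\ge\Lambda/2-o(\Lambda)\ge Y_1=Y_{k_{j+1}}$.
\item If $w_j=1$ and $y_j=Y_k$ with $k=k_j$, then $k<\nu$ and $y_{j+1}\ge2Y_k-Y_{k-1}-4L=Y_{k_{j+1}}$.
\end{itemize}
For either value of $w_j$, the continuous function $y_{j+1}$ is thus negative at one end and at least $\max I_{j+1}$ at the other. A smaller subpath then has the stated property for $j+1$. On the last subpath, $y_N$ runs between $\eps$ and $1$. By~\eqref{eq:P}, $P_N\ge\Lambda/2-o(\Lambda)>0$ at one end and $P_N\le-L/2+o(L)<0$ at the other. So $P_N$ vanishes on it.

\smallskip
\emph{The length.} Adding the two lines of~\eqref{eq:steps} gives $P_i-P_{i-1}=s_i-s_{i-1}-G+o(1)$. On $\Sigma$ we have $P_0=P_N=0$, and hence $s_N=N(G(\omega)+o(1))$. Since $T=N(\Gamma+2L+o(1))$, the function $s_N-T$ is positive for $\omega=\omega_-$ and negative for $\omega=\omega_+$. Lemma~\ref{lem:top} provides a point of $\Sigma$ with $s_N=T$. The corresponding solution is positive and satisfies $\dot V=\dot W=0$ at $0$ and $T$.

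\smallskip
\emph{The shape.} The bounds on $V$ and~\eqref{eq:profile} follow from Lemma~\ref{lem:cell}, because $m$ is comparable to $\Lambda^{-2/3}$. The bound on the distances follows from~\eqref{eq:half}. If $w_j=1$, then $\log y_j=O(\log\Lambda)$, and~\eqref{eq:half} gives $g_j=\Gamma+o(L)$. If $w_j=0$, then~\eqref{eq:rec} gives $g_j=G+y_{j+1}-2y_j+y_{j-1}+o(1)\ge\Gamma+L-3$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:lower} and of the lower bounds in Theorem~\ref{th:sharp}.}
Let $\hat\delta=a_2\delta/r_2<3/4$. Suppose that the steady states given by two words are $(\delta,R)$-close. At a centre $t_j$ of the first one, $V=o(1)$. The second one therefore takes a value at most $\hat\delta+o(1)$ within distance $\sqrt{r_2}\,R$ of $t_j$. By~\eqref{eq:profile}, it has a centre within distance $O(R+1)=o(L)$ of $t_j$.

Both steady states have $N$ centres, with gaps much larger than $L$. So their centres are matched in order, and their gaps agree up to $o(L)$. By~\eqref{eq:code}, the two words are equal. Hence
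\[
\NN(d)\ge\NN(d;\delta,R)\ge\#\mathcal W=2^{(1+o(1))\rho(d)}
\]
for every $R=o(\Lambda)$, including $R=0$.\qed

\section{Framework for the upper bounds}\label{sec:frame_up}

We now consider an arbitrary positive steady state, extended to $\R$ as an even $2T$-periodic function. We assume that~\eqref{eq:H} holds or that $\beta>\gamma$, which is the condition $a_1a_2>b_1b_2$. Constants may depend on $\hat\delta=a_2\delta/r_2$.

\subsection{Upper bounds: a priori estimates and blocks}

\begin{lemma}\label{lem:apriori}
We have $V\le1$, $W\le C$, $|\dot V|+|\ddot V|\le C$, $\ddot W\ge-C\eps^2$ and $|\dot W|\le C\eps$. On every interval $J$ of length $O(\Lambda^3)$, $\int_J\eps^2U\le\eps$.
\end{lemma}

\begin{proof}
The first equation of~\eqref{eq:sys} reads $\ddot V=V(U+V-1)$, so $V\le1$ at a maximum of $V$. At a maximum of $W$ we have $\beta U\le\alpha$, so $W\le C$. Since $VU\le W$, both $\ddot V$ and $\dot V$ are bounded. We have $f\ge-\alpha^2/(4\beta)$, and the boundary conditions then give $|\dot W|\le C\eps^2T\le C\eps$. Finally, $\int_0^Tf=0$ gives $\beta\int_0^TU^2\le\alpha\int_0^TU$, hence $\int_0^TU^2\le CT$. By the Cauchy--Schwarz inequality, $\int_J\eps^2U=\tO(\eps^{3/2})$.
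\end{proof}

It follows that any sequence of translates of steady states, with $\eps\to0$, has a subsequence along which $W$ tends to a constant $\omega$, and $V$ tends in $C^1_{\rm loc}$ to a solution of~\eqref{eq:frozen} that is bounded on $\R$. There is no such solution for $\omega>1/4$, and only $V\equiv1/2$ for $\omega=1/4$. For $\omega<1/4$, they fill the closed region bounded by the homoclinic loop. We refer to this as the compactness argument.

Cover $[0,T]$ by $\lceil T/\Lambda^3\rceil$ intervals of length $\Lambda^3$, called \emph{blocks}. For a block $J$, let $J'$ be its $\Lambda$-neighbourhood, and let $\omega$ be the value of $W$ at the left end of $J'$. Then $W=\omega+\tO(\eps)$ within distance $O(\Lambda^3)$ of $J$.

By compactness there is $c_0>0$ such that $\omega\ge1/4-c_0$ implies $|V-1/2|\le\hat\delta/2$ on $J$. We then call the block \emph{flat}. For the other blocks, Section~\ref{sec:spikes} applies with the compact set $[0,1/4-c_0/2]$, and $E$ varies by $\tO(\eps)$ on $J'$. Applying the maximum principle to~\eqref{eq:z} where $z<0$, on the $\Lambda^3$-neighbourhood of $J'$, we also get
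\begin{equation}\label{eq:zlow}
z\ge-C\eps^2\qquad\text{on }J'.
\end{equation}
Let $\tau\in(0,1)$ be the constant given by the next lemma. A block that is not flat is \emph{oscillating} if $E\ge\eps^\tau$ at the left end of $J'$, and \emph{spiky} otherwise.

\subsection{Upper bounds: the oscillating blocks}

\begin{lemma}\label{lem:osc}
For a small fixed $\tau$, the following holds. Suppose that $J$ is oscillating for two steady states, whose values of $(W,V,\dot V)$ at the left end of $J'$ agree up to $O(\eps)$. Then their components $V$ agree up to $o(1)$ on $J$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of~\eqref{eq:frozen}, with the value $\omega$ of the first steady state, and let $\zeta=V_+(\omega)-V$. Let $D$ be the part of the interior of the homoclinic loop where $\kappa^2\zeta^2/2-\zeta^3/3-\dot V^2/2\ge\eps^\tau/2$. For both steady states, $X=(V,\dot V)$ stays in $D$ on $J'$, by~\eqref{eq:zlow} and the bound on the variation of $E$. The segment joining their initial points also lies in $D$.

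Apart from the equilibrium, the orbits in $D$ are periodic, with periods $\mathsf p$ between $c$ and $C(1+\tau\Lambda)$. Here $C$ does not depend on $\tau$. The monodromy matrix $A$ of such an orbit has determinant $1$ and the eigenvalue $1$, so $A^n=I+n(A-I)$. Using Gronwall's lemma over one period, we obtain on $D$
\[
\|D\Phi_t\|\le C(1+|t|)e^{C\mathsf p}\le C(1+|t|)\eps^{-1/2},
\]
provided $\tau$ is small. The bound extends to the equilibrium by continuity. If $t_0$ is the left end of $J'$, then
\[
X(t)-\Phi_{t-t_0}(X(t_0))=\int_{t_0}^tD\Phi_{t-s}(X(s))\begin{pmatrix}0\\W-\omega-\eps^2U\end{pmatrix}ds=\tO(\eps^{1/2})
\]
by Lemma~\ref{lem:apriori}. The two solutions of the frozen equation also differ by $\tO(\eps^{1/2})$.
\end{proof}

\subsection{Upper bounds: the spiky blocks}

On a spiky block, every limit in the compactness argument has zero energy. It is therefore the saddle or a translate of the homoclinic orbit. In each component of $\{z>\kappa^2\}$ near $J'$, choose a point where $V$ is minimal. Call these points \emph{centres}, and list those in $J'$ as an increasing sequence $(t_j)$. By compactness, the gaps $g_j=t_{j+1}-t_j$ tend uniformly to infinity, and
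\begin{equation}\label{eq:sum}
V=V_+(\omega)-\sum_jh(\cdot-t_j)+o(1)\qquad\text{within distance }\Lambda/2\text{ of }J.
\end{equation}
The same holds on all of $J'$ if the nearby centres outside $J'$ are included. If there is a centre, then $\omega\ge3/16-o(1)$, because $V>0$.

Let $s_j$ be a point where $V$ is maximal on $[t_j,t_{j+1}]$. Then $z(s_j)=o(1)$, and the intervals $[t_j,s_j]$, $[s_j,t_{j+1}]$ and $[s_{j-1},s_j]$ are cells. Applying Lemma~\ref{lem:gap} on both sides of $s_j$ gives
\begin{equation}\label{eq:Eg}
c\,e^{-\kappa g_j}-C\big(\eps^4+\dot W(s_j)^2\big)\le E(s_j)\le C\,e^{-\kappa g_j}+C\big(\eps^4+\dot W(s_j)^2\big).
\end{equation}
The error terms are $O(\eps^2)$, and $E\le2\eps^\tau$. Hence $g_j\ge c\Lambda$, and $J'$ contains at most $C\Lambda^2$ centres.

\begin{definition}
A \emph{run} is a list of consecutive centres, relabelled $t_0<\dots<t_k$. It is \emph{tame} if $g_j=\hat g_j+O(1)$ for $1\le j\le k-2$, where the $\hat g_j$ are integers in $[0,C\Lambda]$ that form at most two monotone stretches. It is \emph{critical} if
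\[
b(\omega)\ge\Lambda^{-4},\qquad m(\omega)\ge\Lambda^{-3},\qquad k\le(1+o(1))\kappa_0\Lambda^2/2,
\]
and if the numbers $y_j=E(s_j)/(6\kappa b\eps^2)$, $0\le j<k$, lie in $[-1,C\Lambda^{12}]$ and satisfy
\begin{align}
y_{j+1}-2y_j+y_{j-1}&=g_j-G+o(1)&&\text{for }1\le j\le k-2,\label{eq:crit1}\\
g_j&=-\kappa^{-1}\log(b\eps^2y_j)+O(1)&&\text{when }y_j\ge1.\label{eq:crit2}
\end{align}
\end{definition}

\begin{lemma}\label{lem:runs}
The centres of a spiky block split into at most three runs, each tame or critical. At most one run is critical, and none is if~\eqref{eq:H} fails.
\end{lemma}

\begin{proof}
Cut $J'$ at the first time when $\dot W\ge-\eps^2\Lambda^4$, and at the first time when $\dot W\ge\eps^2\Lambda^4$. Since $\ddot W\ge-C\eps^2$, we obtain three intervals, possibly empty, on which respectively
\[
\dot W\le-\eps^2\Lambda^4,\qquad|\dot W|\le2\eps^2\Lambda^4,\qquad\dot W\ge\eps^2\Lambda^4/2.
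\]
The centres in each interval form a run. A run with $k\le2$ is tame, so we assume $k\ge3$.

\smallskip
\emph{The outer intervals.} By~\eqref{eq:Edot} and~\eqref{eq:zlow}, the differences $E(s_j)-E(s_{j-1})$ have a fixed sign. Their modulus is at least $c\eps^2\Lambda^4-\tO(\eps^3)$, the main term coming from the spike at $t_j$. By~\eqref{eq:Eg}, $E(s_j)\ge-C\eps^2$ for all $j$. So the sequence $E(s_j)$ is monotone, and it is at least $c\eps^2\Lambda^4$ for $1\le j\le k-2$. For these indices,~\eqref{eq:Eg} gives $g_j=-\kappa^{-1}\log E(s_j)+O(1)$. The run is tame.

\smallskip
\emph{The middle interval.} Here $E$ varies by $O(\eps^2\Lambda^7)$, and the error terms in~\eqref{eq:Eg} are $\tO(\eps^4)$. If $E(s_0)\ge\eps^2\Lambda^8$, all the $E(s_j)$ are comparable. The gaps are then constant up to $O(1)$, and the run is tame.

Otherwise $|E|\le2\eps^2\Lambda^8$ on the interval. Let $1\le j\le k-1$. The bound on $\dot W$ and the inequality $f\ge\beta U^2/2-C$ give $\int_{t_j-1}^{t_j+1}U^2\le C\Lambda^4$. On the other hand, $W\ge1/8$ and $V(t)\le V(t_j)+C(t-t_j)^2$, so this integral is at least $c\,(V(t_j)+\eps^2)^{-3/2}$. Thus $V\ge V(t_j)\ge c\Lambda^{-8/3}$ on $[s_{j-1},s_j]$. By~\eqref{eq:Ez}, $z=\tO(\eps)$ at the endpoints. Lemma~\ref{lem:cell} therefore applies to these cells. It gives $m(\omega)\ge\Lambda^{-3}$, hence $\omega>3/16$ and $\kappa<\kappa_0$. It also gives~\eqref{eq:rec} for $1\le j\le k-2$.

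Suppose that $b(\omega)\ge\Lambda^{-4}$. Then~\eqref{eq:crit1} follows from~\eqref{eq:rec}, and~\eqref{eq:crit2} and the range of $y_j$ follow from~\eqref{eq:Eg} and the bound on $E$. Moreover,~\eqref{eq:Eg} gives $g_j\ge(2\Lambda-O(\log\Lambda))/\kappa_0$, which yields the bound on $k$. The run is critical. This cannot happen when~\eqref{eq:H} fails: in that case $\beta>\gamma$, and~\eqref{eq:bM} gives $b\le0$ because $V_+\le3/4$.

Suppose finally that $b(\omega)<\Lambda^{-4}$. Then $\beta>\gamma$, since for $\beta\le\gamma$ the hypothesis~\eqref{eq:H} and~\eqref{eq:bM} give $b\ge c$. By Lemma~\ref{lem:M}, $M\ge c$. Also $b\,g_j\le2/\Lambda$. So the second differences in~\eqref{eq:rec} are at most $-c\eps^2$. The sequence $E(s_j)$ is thus concave, and it is bounded below by $-\tO(\eps^4)$. Hence $E(s_j)\ge c\eps^2$ for $1\le j\le k-2$, and there $g_j=-\kappa^{-1}\log E(s_j)+O(1)$. A concave sequence has at most two monotone stretches, so the run is tame.
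\end{proof}

\section{Results about the upper bounds}\label{sec:res_up}

We sort the steady states into classes by recording data one after another. A record \emph{costs} $X$ if it splits each class into at most $e^X$ subclasses. A quantity is \emph{known within} $X$ if it varies by at most $X$ in each class. Recording its integer part then costs at most $\log(X+2)$. Let $\iota=1$ if~\eqref{eq:H} holds, and $\iota=0$ otherwise.

\begin{proposition}\label{prop:cost}
Fix an integer $p\ge3$ and a block $J$. At a total cost of at most
\[
\Big(\iota\log2+C\,\frac{\log p}p+o(1)\Big)\frac{\kappa_0\Lambda^2}2,
\]
the steady states can be sorted so that each class has one of two properties. Either $V$ is known within $\hat\delta$ on $J$; or $J$ is spiky, $\omega$ is known within $\eps$, the number of centres is fixed, and each centre is known within $Cp^3$. The constant $C$ does not depend on $p$.
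\end{proposition}

\begin{proof}
Record the type of the block, and the integer parts of $W/\eps$, $V/\eps$ and $\dot V/\eps$ at the left end of $J'$. This costs $O(\Lambda)$, and it settles flat blocks and, by Lemma~\ref{lem:osc}, oscillating blocks. For a spiky block, also record the size and the nature of each run, and the integer parts of its first two and last two centres. This costs $O(\log\Lambda)$.

\smallskip
\emph{Tame runs.} A monotone stretch is determined by its direction and by the number of its terms equal to each of $O(\Lambda)$ values. So recording all the $\hat g_j$ costs $O(\Lambda\log\Lambda)$. Each gap is now known within $C$. Record successively the integer parts of $t_{1+p},t_{1+2p},\dots$, at a cost of $O(\log p)$ each. All the centres are then known within $Cp$.

\smallskip
\emph{The critical run.} Record the set
\[
Z=\{j:\ y_j\le1\}\cup\{0,k-1\},
\]
at a cost of $k\log2$. Record also the integer parts of $y_0$ and $y_{k-1}$, at a cost of $O(\log\Lambda)$. Then $y_j$ is known within $2$ for $j\in Z$. Since $\omega$ is known within $\eps$, Lemma~\ref{lem:M} and the lower bounds on $b$ and $m$ show that $\kappa$, $\log b$ and $G$ are known within $\tO(\eps)$.

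Let $x_j$ be the difference between the values of $y_j$ for two members of a class. For $j\notin Z$ both values exceed $1$, so~\eqref{eq:crit1} and~\eqref{eq:crit2} give
\[
|x_{j+1}-2x_j+x_{j-1}|\le C+C\log(1+|x_j|).
\]
Consider an interval of indices $[i,i+l]$ with no element of $Z$ in its interior, and let $X$ be the maximum of $|x_j|$ on it. Suppose that $|x_j|\le2$ at both ends, or at the first two indices. Summing twice gives $X\le Cl^2(1+\log(1+X))$. Since $\log(1+X)\le3X^{1/3}$, we conclude that
\begin{equation}\label{eq:cube}
X\le Cl^3.
\end{equation}

Let $i$ and $i+l$ be consecutive elements of $Z$. If $l\le p$, the values of $y_j$ between them are known within $Cp^3$ by~\eqref{eq:cube}. If $l>p$, record the integer part of $y_{i+1}$, which costs $O(\log l)$ by~\eqref{eq:cube}. Then record successively the integer parts of the pairs $(y_{i+p},y_{i+p+1})$, $(y_{i+2p},y_{i+2p+1}),\dots$ in this interval. By the second case of~\eqref{eq:cube}, each pair costs $O(\log p)$, and all the intermediate values become known within $Cp^3$. The cost for this interval is
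\[
O\Big(\log l+\frac lp\log p\Big)=O\Big(l\,\frac{\log p}p\Big).
\]
Thus, for each $Z$, a further cost of $O(k\log p/p)$ makes every $y_j$ known within $Cp^3$.

Summing~\eqref{eq:crit1} gives, for $1\le j<j'\le k-1$,
\[
t_{j'}-t_j=(j'-j)(G+o(1))+(y_{j'}-y_{j'-1})-(y_j-y_{j-1}).
\]
This difference is known within $Cp^3$ when $j'-j\le p$. We record the integer part of every $p$-th centre as before, and all the centres become known within $Cp^3$.

\smallskip
It remains to add the costs. There are $O(\Lambda^2)$ centres in all, there is at most $\iota$ critical run, and for that run $k\le(1+o(1))\kappa_0\Lambda^2/2$.
\end{proof}

\noindent{\it Proof of the upper bounds in Theorem~\ref{th:sharp}.}
Apply Proposition~\ref{prop:cost} to each of the $\lceil T/\Lambda^3\rceil$ blocks. The number of classes is at most $2^{(\iota+C\log p/p+o(1))\rho(d)}$.

We claim that two members $V,\tilde V$ of a class are $(\delta,Cp^3)$-close. Only the spiky blocks need an argument, and there we use~\eqref{eq:sum}. Choose a constant $D_0$ with $h(D_0)\le\hat\delta/4$ for all $\omega\le1/4-c_0$, and let $t\in J$. If $|t-t_j|\le D_0$ for some $j$, then $t'=t+\tilde t_j-t_j$ satisfies $\tilde V(t')=V(t)+o(1)$. Otherwise, choose $t'$ within $2D_0$ of $t$ and at distance at least $D_0$ from all the $\tilde t_j$. Then both $V(t)$ and $\tilde V(t')$ are within $\hat\delta/4+o(1)$ of $V_+(\omega)$. If $t\in[0,T]$ and $t'\notin[0,T]$, we reflect $t'$ into $[0,T]$, which brings it closer to $t$. This proves the claim.

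If $R\to\infty$, it follows that $\NN(d;\delta,R)\le2^{(\iota+C\log p/p+o(1))\rho(d)}$ for every fixed $p$. Letting $p\to\infty$ proves i) and iii).

For ii), take $p=3$, and further record each centre with a precision $c\hat\delta$. This costs $O(1)$ per centre, hence $O(\rho(d))$ in all. If $c$ is small,~\eqref{eq:sum} shows that two members of a class are now $(\delta,0)$-close.\qed

\section{Instability of the steady states}\label{sec:instab}

Fix a steady state given by Proposition~\ref{prop:word}. Each spike contributes an unstable mode to the equation for $V$ alone. We show that the coupling cannot remove them all.

\subsection{Proof of instability: the eigenvalue problem}

Let $r_2\lambda$ be an eigenvalue of the linearization of~\eqref{eq:skt}, with eigenfunction $(\xi,\eta)$ in the variables $(U,V)$. Set $\psi=(V+\eps^2)\xi+U\eta$. The eigenvalue problem is equivalent to
\begin{equation}\label{eq:eig}
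(\LL-\lambda)\eta=\chi\psi,\qquad\ddot\psi=\eps^2(A_\lambda\psi+B_\lambda\eta),
\end{equation}
with Neumann conditions, where
\[
\chi=\frac V{V+\eps^2},\quad\LL=\partial_t^2+1-2V-(1-\chi)U,\quad
A_\lambda=\frac{\lambda+2\beta U+\gamma V-\alpha}{V+\eps^2},\quad B_\lambda=U(\gamma-A_\lambda).
\]
Since $V\ge1/\Lambda$ and $U\le\Lambda$, we have
\begin{equation}\label{eq:AB}
|A_\lambda|+|B_\lambda|\le C\Lambda^5\qquad\text{for }|\lambda|\le2\Lambda^3.
\end{equation}
The operator $\LL$ is self-adjoint on $L^2(0,T)$, and $\LL\le1$.

\begin{lemma}\label{lem:cluster}
Exactly $N$ eigenvalues of $\LL$ lie in $[9/16,11/16]$. All the others are at most $1/16$.
\end{lemma}

\begin{proof}
By~\eqref{eq:profile}, on the $j$-th cell the potential of $\LL$ is $-\frac12+\frac32\sech^2\frac{t-t_j}{2\sqrt2}+o(1)$. On $\R$, the corresponding P\"oschl--Teller operator has the simple eigenvalues $5/8$, $0$, $-3/8$, and essential spectrum $(-\infty,-1/2]$. The cell extends to a distance at least $c\Lambda$ on each side of $t_j$. So on a cell, with Dirichlet or Neumann conditions, the largest eigenvalue is $5/8+o(1)$ and the next one is at most $o(1)$. The lemma follows by Dirichlet--Neumann bracketing at the points $s_j$.
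\end{proof}

\subsection{Proof of instability: the determinant}

We use standard facts on Fredholm determinants~\cite[Chapter~3]{Si}. For a trace class operator $\mathcal K$, the number $\det(I+\mathcal K)$ is the product of the $1+\mu$ over the eigenvalues $\mu$ of $\mathcal K$. It is analytic in $\mathcal K$ and multiplicative, its modulus is at most $e^{\|\mathcal K\|_1}$, and it vanishes exactly when $I+\mathcal K$ is not injective.

Let $S=(\LL-2)^{-1}$ and $Q=\eps^2(\eps^2-\partial_t^2)^{-1}$, with Neumann conditions. Both are of trace class. The operator $Q$ is positive, and
\[
\|Q\|_1=\sum_{n\ge0}\Big(1+\frac{n^2\pi^2}{(\eps T)^2}\Big)^{-1}
\]
does not depend on $\eps$. The entire function
\[
\mathcal E(\lambda)=\det\begin{pmatrix}I+(2-\lambda)S&-S\chi\\QB_\lambda&I+Q(A_\lambda-1)\end{pmatrix}
\]
vanishes exactly at the eigenvalues of~\eqref{eq:eig}. The zeros of $\mathcal E_0(\lambda)=\det(I+(2-\lambda)S)$ are the eigenvalues of $\LL$, with their multiplicities. Away from them, taking the Schur complement gives $\mathcal E=\mathcal E_0\mathcal D$, where
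\[
\mathcal D(\lambda)=\det\big(I+Q\mathcal A(\lambda)\big),\qquad\mathcal A(\lambda)=A_\lambda-1+B_\lambda(\LL-\lambda)^{-1}\chi.
\]

\medskip
\noindent{\it Proof of Theorem~\ref{th:unstable}.}
Suppose that $\mathcal E$ has no zero with $\Re\lambda>1/8$. Let
\[
\Omega=\big\{\Re\lambda>1/8,\ |\lambda|<2\Lambda^3,\ |\lambda-5/8|>1/8\big\}.
\]
By Lemma~\ref{lem:cluster} and~\eqref{eq:AB}, $\|\mathcal A(\lambda)\|\le C\Lambda^5$ on $\Omega$. Hence, for a suitable constant $C_1$, the function $H=C_1\Lambda^5-\log|\mathcal D|$ is positive and harmonic on $\Omega$.

At $\lambda=\Lambda^3$ we have $A_\lambda\ge\Lambda^3/3$ and $\|B_\lambda(\LL-\lambda)^{-1}\chi\|\le C\Lambda^2$. So $\mathcal A(\Lambda^3)$ has non negative real part. The non zero eigenvalues of $Q\mathcal A(\Lambda^3)$ are those of $Q^{1/2}\mathcal A(\Lambda^3)Q^{1/2}$, and they have non negative real parts. Thus $|\mathcal D(\Lambda^3)|\ge1$, and $H(\Lambda^3)\le C_1\Lambda^5$.

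Apply Harnack's inequality in the discs of centre $x$ and radius $x/2$, for $x=\Lambda^3,\frac45\Lambda^3,(\frac45)^2\Lambda^3,\dots$ as long as $x\ge2$. There are $O(\log\Lambda)$ such discs. Then apply it in a bounded number of further discs. We obtain $H=\tO(1)$, and therefore
\begin{equation}\label{eq:logD}
\log|\mathcal D|=\tO(1)\qquad\text{for }1/4\le|\lambda-5/8|\le1/3.
\end{equation}

For $r\in[1/4,1/3]$, the mean of $\log|\mathcal E|$ over the circle $|\lambda-5/8|=r$ does not depend on $r$, because $\mathcal E$ has no zero in the disc. By Jensen's formula and Lemma~\ref{lem:cluster}, the mean of $\log|\mathcal E_0|$ is $N\log r$ plus a constant. The means of $\log|\mathcal D|$ for $r=1/4$ and $r=1/3$ therefore differ by $N\log(4/3)$. Since $N\ge c/(\eps\Lambda)$, this contradicts~\eqref{eq:logD}.\qed

\end{document}
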